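# The faithful two-dimensional TQFT via binary expansions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gajović, Petrić and Telebaković Onić proved that the two-dimensional TQFT of the Frobenius algebra $\mathbb{QZ}_5\otimes Z(\mathbb{QS}_3)$ is faithful. Their proof uses a case analysis on cobordisms and Zsigmondy's theorem. We give a short proof, for the same algebra, that invokes neither. A single gluing replaces the case analysis. The arithmetic is proved from scratch by a pigeonhole argument on binary digits, without cyclotomic polynomials.

## 1. The theorem, earlier work, and what is new

Let $\mathbf{2Cob}$ be the category whose objects $\mathbf 0,\mathbf 1,\mathbf 2,\dots$ are finite sequences of circles and whose arrows are equivalence classes of oriented 2-cobordisms. Let
$$\mathbb A=\mathbb{QZ}_5\otimes Z(\mathbb{QS}_3)$$
be the tensor product of the group algebra of the cyclic group of order 5 with the centre of the group algebra of the symmetric group $\mathbb S_3$. Its counit $\varepsilon$ is 5 times the coefficient of the identity element. This is the commutative Frobenius algebra of [GPT]. Let $F_{\mathbb A}\colon\mathbf{2Cob}\to\mathbf{Vect}_{\mathbb Q}$ be its TQFT.

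**Theorem** ([GPT, Theorem 4.3]). *The functor $F_{\mathbb A}$ is faithful and injective on objects.*

**Earlier work.** The only proof I know is the original one, which is also the source cited in the recent paper [DKNP]. It first reduces the problem to closed surfaces, using three gluing lemmas and a three-case argument. It then evaluates closed surfaces by matrix computations. Finally, it separates their values by citing Zsigmondy's theorem on primitive prime divisors [Z], which the authors describe as essential to the proof. The case they need goes back to Bang [B]. The standard proofs of that theorem [BV, R] develop cyclotomic polynomials, determine the non-primitive prime factors of their values, and bound those values from below.

**What is new.** We keep the plan of [GPT]: pass to closed surfaces, and find a new prime for each genus. Both steps get simpler proofs.

- *Arithmetic (Section 2).* The required case of Bang's theorem is proved in two short steps, using only the pigeonhole principle, the binomial theorem and Fermat's little theorem. The first step shows that a certain integer has too few binary digits equal to 1 to be a multiple of $2^n+1$, even after multiplication by a small factor. This replaces the cyclotomic theory, and I have not seen it elsewhere. The second step is the classical "lifting the exponent" congruence, which we also prove.
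- *Topology (Section 4).* We cap all boundary circles at once, with genera proportional to $1,2,4,\dots$. The cobordism can then be read off from the resulting genera, with no cases and no auxiliary lemmas. Caps of large genus already occur at the end of the proof of [GPT, Proposition 2.4]. The new ingredient is the binary weighting.

**Background.** We use two textbook facts [K, Sections 1.4 and 3.3], both of which are also used in [GPT].

1. *Classification of surfaces.* A cobordism with given source and target is determined by the multiset of pairs $(S,g)$, one for each connected component. Here $S$ is the possibly empty set of boundary circles of the component, and $g$ is its genus.
2. *The TQFT of a Frobenius algebra.* A commutative Frobenius algebra $(A,\varepsilon)$ defines a symmetric monoidal functor with $\mathbf m\mapsto A^{\otimes m}$. If $(b_i)$ and $(b^i)$ are dual bases for the pairing $\varepsilon(xy)$, the comultiplication is $x\mapsto\sum_i xb_i\otimes b^i$. So a handle acts as multiplication by $w=\sum_i b_ib^i$, and the closed connected surface of genus $g$ has value $z_g=\varepsilon(w^g)$. The value of any closed surface is the product of the values of its components.

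We write $v_p(x)$ for the exponent of the prime $p$ in a nonzero rational number $x$.

## 2. A new prime for each odd exponent

**Lemma 1.** *For every odd $n\ge7$ there is an odd prime $p$ modulo which $-2$ has multiplicative order exactly $n$.*

*Proof.* Let $q_1<\dots<q_s=q$ be the primes dividing $n$, and put
$$N=2^n+1,\qquad P=\prod_{i=1}^s\bigl(2^{n/q_i}+1\bigr).$$

**Step 1: $N$ does not divide $qP$.**

Put $h=\lceil n/2^s\rceil$. Then $h\ge\prod_i(q_i/2)\ge q/2$. Also $h\ge4$, because $n/2^s$ is at least $7/2$ if $s=1$ and at least $15/4$ if $s\ge2$. Hence
$$q\le 2h\le 2^{h-1}.\tag{1}$$

Expanding $P$ gives $2^s$ powers of 2, whose exponents are the subset sums of the numbers $n/q_i$. These exponents are distinct modulo $n$, because a nonempty signed sum of reciprocals of distinct primes is never an integer. They cut the circle $\mathbb Z/n$ into $2^s$ arcs, one of which has length at least $h$.

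Add to all the exponents an integer $j\ge0$ that makes this arc end at $0$. Their residues are then distinct elements of $\{0,1,\dots,n-h\}$, and one of them is $0$. Since $2^n\equiv-1\pmod N$, we get
$$2^jP\equiv R\pmod N,$$
where $R$ is a signed sum of distinct powers of 2, including $2^0$ and none exceeding $2^{n-h}$. Thus $R$ is odd and $|R|<2^{n-h+1}$. By (1), $0<|qR|<2^n<N$. So $N\nmid qR$, and therefore $N\nmid qP$.

**Step 2: finding the prime.**

By Step 1, some prime $p$ satisfies $v_p(N)>v_p(qP)$. In particular $p$ divides $N=1-(-2)^n$. So $p$ is odd, and the order $r$ of $-2$ modulo $p$ divides $n$. By Fermat's little theorem, $r<p$.

Suppose that $r<n$. Let $\ell$ be the largest prime factor of $n/r$, and put $y=(-2)^{n/\ell}$. Then $y\equiv1\pmod p$, so $y^i\equiv1+i(y-1)\pmod{p^2}$ by the binomial theorem. Summing over $i$ gives
$$\frac N{1-y}=\sum_{i=0}^{\ell-1}y^i\equiv\ell\Bigl(1+\frac{\ell-1}2\,(y-1)\Bigr)\pmod{p^2}.$$
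As $\ell$ is odd, the bracket is an integer prime to $p$. As $v_p(\ell)\le1$, it follows that $v_p(N)=v_p(\ell)+v_p(1-y)$. Now $1-y=2^{n/\ell}+1$ is one of the factors of $P$, so
$$v_p(qP)<v_p(N)\le v_p(\ell P).$$
This forces $p=\ell\ne q$, and hence $p=\ell<q$. But then $q$ does not divide $r$, since $r<p$, and $q$ does not divide $n/r$, by the choice of $\ell$. This contradicts $q\mid n$. Hence $r=n$. ∎

## 3. Closed surfaces

**Lemma 2.** *The value of $F_{\mathbb A}$ on a closed surface determines the multiset of genera of its components.*

*Proof.* We first compute $z_g$. Let $a$ generate $\mathbb Z_5$. In $\mathbb{QS}_3$, let $t$ be the sum of the transpositions and $c$ the sum of the 3-cycles, so that
$$t^2=3+3c,\qquad tc=2t,\qquad c^2=2+c.$$
The elements $a^i\otimes1,\ a^i\otimes t,\ a^i\otimes c$, for $0\le i<5$, form a basis of $\mathbb A$. The dual basis is $a^{-i}\otimes\frac15,\ a^{-i}\otimes\frac t{15},\ a^{-i}\otimes\frac c{10}$. Writing $x$ for $1\otimes x$, we obtain
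$$w=1+\frac{t^2}3+\frac{c^2}2=3+\frac32c=6e+\frac32(1-e),\qquad\text{where } e=\frac{1+c}3 .$$
Since $e^2=e$, $\varepsilon(e)=\frac53$ and $\varepsilon(1-e)=\frac{10}3$,
$$z_g=\frac53\,6^g+\frac{10}3\Bigl(\frac32\Bigr)^g=5\Bigl(\frac32\Bigr)^{g-1}\bigl(2^{2g-1}+1\bigr).\tag{2}$$

We claim that for each $g\ge0$ there is a prime $p_g$ with
$$v_{p_g}(z_g)\ne0\qquad\text{and}\qquad v_{p_g}(z_k)=0\ \text{ for all }k<g.\tag{3}$$
The first four values are
$$z_0=5,\qquad z_1=3\cdot5,\qquad z_2=\frac{3^3\cdot5}2,\qquad z_3=\frac{3^3\cdot5\cdot11}{2^2},$$
so we take $p_0,p_1,p_2,p_3=5,3,2,11$. For $g\ge4$, let $p_g$ be the prime given by Lemma 1 for $n=2g-1$. Then $p_g>n\ge7$. Moreover $p_g$ divides $2^{2k-1}+1=1-(-2)^{2k-1}$ for $k=g$, but not for $1\le k<g$. So (3) follows from (2) and $z_0=5$.

Now suppose that two closed surfaces have the same value. Let $d_g$ be the difference between their numbers of components of genus $g$, so that $\prod_g z_g^{d_g}=1$. If some $d_g$ were nonzero, we could take the largest such $g$ and apply $v_{p_g}$. This would give $d_g\,v_{p_g}(z_g)=0$, contradicting (3). ∎

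## 4. Proof of the theorem

The space $F_{\mathbb A}(\mathbf m)$ has dimension $15^m$, so $F_{\mathbb A}$ is injective on objects.

Let $K,L\colon\mathbf m\to\mathbf m'$ satisfy $F_{\mathbb A}(K)=F_{\mathbb A}(L)$. Number the circles of the source and target together as $0,1,\dots,m+m'-1$. Choose a positive integer $M$ larger than the genus of every component of $K$ and of $L$. For each $i$, cap circle $i$ with a connected surface that has genus $2^iM$ and one boundary circle.

This produces closed surfaces $\widehat K=V\circ K\circ U$ and $\widehat L=V\circ L\circ U$, where $U$ and $V$ are the unions of the source caps and of the target caps. By functoriality, $\widehat K$ and $\widehat L$ have the same value. By Lemma 2, they have the same multiset of genera.

A component with boundary set $S$ and genus $g$ becomes, after capping, a closed component of genus
$$g+M\sum_{i\in S}2^i .$$
Divide this number by $M$. The remainder is $g$, and the binary digits of the quotient give $S$. Hence $K$ and $L$ have the same multiset of pairs $(S,g)$, and so $K=L$. ∎

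**Remark.** The same proof shows that the factor $\mathbb{QZ}_5$ can be dropped, which lowers the dimension from 15 to 3. Give $Z(\mathbb{QS}_3)$ the counit equal to 5 times the coefficient of the identity. Its handle element is $w/5$, so its closed connected surfaces have values $5^{-g}z_g$. The same primes $p_g$ satisfy (3) for these values, so this TQFT is also faithful and injective on objects.
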